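# A short proof of the low-acceptance agreement theorem with covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dikstein and Dinur proved that, on a suitable swap-cosystolic expander, local functions that pass an agreement test with probability $\varepsilon$ are explained by a global function on a cover of degree $\mathrm{poly}(1/\varepsilon)$. We give a short proof whose only outside inputs are Hoeffding's inequalities. It uses no list decoding, no high-acceptance agreement theorem, and no Chernoff bound for high dimensional expanders. It also reduces the $\exp(\mathrm{poly}(1/\varepsilon))$ losses in the face size and in the approximation error to $\mathrm{poly}(1/\varepsilon)$.

## 1. Introduction

### 1.1 Definitions

Let $X$ be a finite pure simplicial complex whose top faces have size $N=d+1$ and carry a positive probability measure. Write $X[j]$ for the faces of size $j$, and $X_u$ for the link of $u$. Random faces are obtained by drawing a top face $T$ and then uniformly random subsets of $T$. By "$T,T'\supset t$" we mean that $T$ and $T'$ are drawn independently from the conditional law given $t$. For functions $g,h$ defined on $s$, let $\Delta_s(g,h)$ be the fraction of $s$ on which they differ.

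$X$ is a *one-sided $\mu$-expander* if the graph of every link, including $X$ itself, has second eigenvalue at most $\mu$. It is *two-sided* if all these graphs also have smallest eigenvalue at least $-\mu$.

**Cocycles.** A *cochain* assigns a permutation $\psi(x,y)\in\mathrm{Sym}(\ell)$ to each oriented edge, with $\psi(y,x)=\psi(x,y)^{-1}$. It *violates* a triangle $xyz$ if $\psi(y,z)\psi(x,y)\ne\psi(x,z)$. A *cocycle* violates no triangle. A complex is a *$\beta$-cosystolic expander* if every cochain that violates a $\xi$ fraction of triangles differs from some cocycle on at most a $\xi/\beta$ fraction of edges.

**Covers.** A cocycle $\sigma$ on $X$ defines a cover $\pi:Y\to X$ of degree $\ell$. Its vertices are the pairs $(v,i)$ with $i\in[\ell]$. The *lifts* of a face $u$ are the sets $\{(v,i_v):v\in u\}$ with $i_w=\sigma(v,w)i_v$ for all distinct $v,w\in u$. For $v\in u$, exactly one lift of $u$ passes through each $(v,i)$. A random face of $Y$ is a uniform lift of a random face of $X$. On a simply connected complex every cover is trivial, so every cocycle has the form $\sigma(x,y)=h(y)^{-1}h(x)$.

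**The faces complex.** The complex $F_n(X)$ has vertex set $X[n]$. Its faces are the families of pairwise disjoint sets whose union is in $X$.

**Tests.** Put $K=k+1$. An *ensemble* is a family of functions $f_r:r\to\Sigma$, for $r\in X[K]$. A *test* is a permutation-invariant distribution on tuples $(r_1,\dots,r_q)$ of $K$-subsets of a finite set. It is run inside a random face, and it accepts if the $f_{r_i}$ agree on all overlaps.

A test is *$(\eta,\varepsilon_1,e)$-sound* on a complex if, whenever it accepts an ensemble with probability $\varepsilon\ge\varepsilon_1$, there is a function $g$ on the vertices with
$$\Pr[\text{the test accepts and }\Delta_{r_i}(f_{r_i},g)\le\eta\text{ for all }i]\ge\varepsilon^e/2 .$$

### 1.2 Known results

Dikstein and Dinur call $X$ *$(d,k,\alpha)$-suitable* if it is a clique complex and a two-sided $1/d^2$-expander, and the following hold for some $n=d_1+1$:

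- $k^3\le d_1\le d\exp(-\alpha d_1/k)$;
- $F_n(X)$ is an $\exp(-\alpha d_1/k)$-cosystolic expander;
- $F_n(X_u)$ is connected for $|u|\le n$, and simply connected for $|u|=1$.

**Theorem** ([DD, Theorems 1.3 and 3.1]). *Let $k\ge\exp(\mathrm{poly}(1/\varepsilon_0))$ and $\eta\le\exp(-\mathrm{poly}(1/\varepsilon_0))$. Fix a test that is $(\eta,k^{-\Omega(1)},O(1))$-sound on every complete complex with at least $k^3$ vertices. There is $\alpha=\mathrm{poly}(\varepsilon_0)$ such that the following holds for large $d$ and every $(d,k,\alpha)$-suitable $X$. If an ensemble is accepted with probability $\varepsilon\ge\varepsilon_0$, then there are a cover $\pi:Y\to X$ of degree $\mathrm{poly}(1/\varepsilon)$ and a function $G$ on its vertices with*
$$\Pr_{\tilde r\in Y[K]}\big[\Delta_{\tilde r}(f_{\pi(\tilde r)}\circ\pi,\,G)\le\exp(\mathrm{poly}(1/\varepsilon_0))\,\eta\big]\ge\mathrm{poly}(\varepsilon).$$

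Independently, Bafna and Minzer [BM] characterized the spectral expanders on which the V-test is sound without passing to a cover. Bafna, Minzer and Vyas [BMV] extended that soundness analysis to large alphabets.

All these proofs list-decode inside faces and then match the lists of different faces. Later constructions [BLM, DDL, OS, HR, DOV] rely on these theorems, and the recent statements in [OS, HR] still require $k\ge\exp(\mathrm{poly}(1/\varepsilon))$. I know of no other proof of the theorem with covers.

### 1.3 What is new

We prove a statement that does not mention a test. It needs only one function on each top face.

**Theorem 1.** *There is an absolute constant $C\ge2$ with the following property. Let $0<\tau\le1/2$, $\alpha=\tau^C$ and $\eta\ge0$. Let*
$$n\ge K/\alpha,\qquad N\ge n^2,\qquad \max\{n/(2N),\ \exp(-\alpha n/K)\}\le\beta\le1 .$$
*Assume that:*

- **(X1)** *$X$ is a one-sided $1/N$-expander;*
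- **(X2)** *$F_n(X)$ is a $\beta$-cosystolic expander;*
- **(X3)** *$F_n(X_v)$ is simply connected for each vertex $v$, and $F_n(X_{vw})$ is connected for each edge $vw$.*

*Suppose that an ensemble $(f_r)$ and functions $g_T:T\to\Sigma$ on the top faces satisfy*
$$\Pr_{r\subset T}[\Delta_r(f_r,g_T)\le\eta]\ge\tau .$$
*Then there are a cover $\pi:Y\to X$ of degree $\ell=\lceil6/\tau\rceil$ and a function $G$ on its vertices with*
$$\Pr_{\tilde r\in Y[K]}\big[\Delta_{\tilde r}(f_{\pi(\tilde r)}\circ\pi,\,G)\le(\eta+1/K)/\alpha\big]\ge\alpha .$$

Section 4 deduces the Dikstein–Dinur theorem by one averaging argument. The result needs only $k\ge\mathrm{poly}(1/\varepsilon_0)$ and has error $\mathrm{poly}(1/\varepsilon)(\eta+1/k)$. The clique and two-sidedness hypotheses are not used.

We keep the outline of [DD], which builds on [DM, GK]: find a near-cocycle, correct it, build a cover, and take a plurality vote. The main simplification is in finding the near-cocycle. We cluster the restrictions of the given $g_T$, and two extremal choices replace the construction of matching lists in [DD, §4].

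- *Ball growing*, familiar from graph partitioning [LR], gives a radius at which the clusters are separated.
- The folklore passage to a *subgraph of large minimum degree* leaves almost no mass in small clusters.

Step 4 below is the cover construction of [DD, §5], written with cocycles. Step 5 analyzes the vote directly, in place of the high-acceptance theorem used in [DD, §6].

## 2. Tools

**Lemma 2** (Hoeffding [H]). *Let $s$ be a uniform $m$-subset of a finite set $t$.*

*(a) If $\Delta=\Delta_t(g,h)$, then $\Delta/2\le\Delta_s(g,h)\le3\Delta/2$ except with probability $2\exp(-\Delta m/12)$.*

*(b) Suppose $K\le m$ and $m^2\le|t|$. Let $w_t$ and $w_s$ be the fractions of the $K$-subsets of $t$ and of $s$ that lie in a fixed family. Then $|w_s-w_t|\le x+K^2/|t|$ except with probability $4\exp(-2x^2\lfloor m/K\rfloor)$.*

Part (a) is the Chernoff bound for sampling without replacement [H, §6].

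For (b), recall that a $[0,1]$-valued U-statistic of order $K$ in $m$ independent samples deviates from its mean by more than $x$ with probability at most $2\exp(-2x^2\lfloor m/K\rfloor)$ [H, §5]. Apply this to the indicator of the family, taken to be $0$ on tuples with a repeated element. Its mean is within $K^2/|t|$ of $w_t$. Then condition on the samples being distinct, which has probability at least $1/2$.

The next lemma is a form of the known bound on inclusion graphs [DK, KO]. It is our only use of spectral expansion.

**Lemma 3.** *Assume (X1). Let $s\subset t\subset T$ be random faces of fixed sizes, with $|t|\le N/2$. If $F(s,T)$ is a vector of Euclidean norm at most $1$, then*
$$\mathbb E\,\big\|\mathbb E[F\mid s,t]-\mathbb E[F\mid s]\big\|^2\le3|t|/N .$$

*Proof.* Reveal the vertices of $t\setminus s$ one at a time. Given the current face $u$, the next vertex $v$ is uniform in $T\setminus u$, a set of size at least $N/2$. Let $h$ be a mean-zero function on the vertices of $X_u$. Expanding the square into diagonal and off-diagonal terms gives
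$$\mathbb E\big[(\operatorname{avg}_{v\in T\setminus u}h(v))^2\mid u\big]\le(2/N+1/N)\,\mathbb E[h(v)^2\mid u].$$
The adjoint operator $F\mapsto\mathbb E[F\mid u,v]$ has the same norm on mean-zero functions. Applying it in each coordinate shows that each increment of the Doob martingale of $F$ has second moment at most $3/N$. The increments are orthogonal. ∎

We also use the following observation twice.

**Disjoint to independent.** Let $s,s'$ be independent uniform $j$-subsets of $T$, where $3j\le N$. Let $s''$ be a uniform $j$-subset of $T\setminus(s\cup s')$. Then $(s,s'')$ and $(s',s'')$ are both uniform disjoint pairs. By the triangle inequality, a distance bound for disjoint pairs extends to independent pairs at the cost of a factor $2$.

## 3. Proof of Theorem 1

Write $A\lesssim B$ for $A\le\tau^{-O(1)}B$. All implied constants are absolute and independent of $C$, which is chosen last. Put
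$$\delta=\alpha^{1/6},\qquad m=\lfloor\delta^3n\rfloor,\qquad\lambda=\delta^3\beta .$$
The letters $r,s,S,T$ denote faces of sizes $K,m,n,N$ respectively. For large $C$,
$$m/N\le2\lambda,\qquad \exp(-m/K)\le\exp\big(-\tau^2\lfloor m/K\rfloor/5000\big)\le\lambda. \tag{1}$$
To see the last inequality, let $x=\alpha n/K\ge1$. Then $\lfloor m/K\rfloor\ge x/(2\delta^3)$, and $\tau^2x/(10^4\delta^3)\ge x+\ln(1/\delta^3)$.

### Step 1. Choose a radius

For a function $g$ defined on a face $t$, let
$$w_t(g,\rho)=\Pr_{r\subset t}[\Delta_r(f_r,g)\le\rho].$$
By averaging, at least a $\tau/2$ fraction of top faces satisfy $w_T(g_T,\eta)\ge\tau/2$.

Let $\rho_j=20^j(\eta+6\ell/K)$ and $J=\lceil\log_{5/4}(2/\tau)\rceil$. For such a $T$, the quantity $w_T(g_T,\rho_j)\le1$ cannot grow by a factor exceeding $5/4$ at each of the first $J$ steps. By pigeonhole there are one radius $\rho$, with $6\ell/K\le\rho\lesssim\eta+1/K$, and a set $\mathcal T_0$ of measure at least $\tau/(2J)$ such that
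$$w_T(g_T,\eta)\ge\tau/2,\qquad w_T(g_T,20\rho)\le\tfrac54\,w_T(g_T,\rho)\qquad(T\in\mathcal T_0). \tag{2}$$

Call a function $g$ *stable on $s$* if
$$w_s(g,\rho)\ge\tau/3\quad\text{and}\quad w_s(g,20\rho)\le\tfrac32\,w_s(g,\rho).$$
For $T\in\mathcal T_0$, the function $g_T$ is stable on $s$ whenever $w_s$ and $w_T$ differ by at most $\tau/50$ at both radii $\rho$ and $20\rho$. Since $K^2/N\le\alpha^2\le\tau/100$, Lemma 2(b) and (1) give
$$\Pr[T\in\mathcal T_0,\ g_T\text{ is not stable on }s]\le8\lambda. \tag{3}$$

### Step 2. Cluster the stable functions

**Lemma 4.** *If $g,h$ are stable on $s$, then $\Delta_s(g,h)\le4\rho$ or $\Delta_s(g,h)>12\rho$. The relation $\Delta_s\le4\rho$ is an equivalence relation on stable functions, with at most $\ell$ classes.*

*Proof.* Let $A_g=\{r\subset s:\Delta_r(f_r,g)\le\rho\}$, and suppose $\Delta=\Delta_s(g,h)>4\rho$. By Lemma 2(a), all but a fraction $2\exp(-2\ell)\le\ell^{-2}$ of the $r\subset s$ satisfy
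$$2\rho<\Delta_r(g,h)\le3\Delta/2 .$$
No such $r$ lies in $A_g\cap A_h$.

Suppose also that $\Delta\le12\rho$, and by symmetry that $w_s(h,\rho)\ge w_s(g,\rho)$. Each such $r$ in $A_h$ lies outside $A_g$ and has $\Delta_r(f_r,g)\le19\rho$. Hence
$$w_s(g,20\rho)\ge2w_s(g,\rho)-\ell^{-2}>\tfrac32\,w_s(g,\rho),$$
contradicting stability. This proves the gap. Transitivity follows because $8\rho\le12\rho$.

If there were $\ell+1$ inequivalent stable functions, the union of their sets $A_g$ would have measure at least $(\ell+1)\tau/3-\binom{\ell+1}2\ell^{-2}>1$. ∎

For each $s$, name the classes by distinct labels in $[\ell]$. For $s\subset T\in\mathcal T_0$, let $c_s(T)$ be the label of $g_T|_s$, or $1$ if $g_T$ is not stable on $s$. We claim that for disjoint random $s,s'$ and $T,T'\supset s\cup s'$,
$$\Pr[T,T'\in\mathcal T_0,\ c_s(T)=c_s(T'),\ c_{s'}(T)\ne c_{s'}(T')]=O(\lambda). \tag{4}$$

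By (3) we may assume that all four restrictions are stable. In the event (4), the pair $g_T,g_{T'}$ then has $\Delta_s\le4\rho$ and $\Delta_{s'}>12\rho$. For $t=s\cup s'$ this gives $\Delta_t>6\rho$ and $\Delta_s<\Delta_t/2$. Given $t,T,T'$, the set $s$ is a uniform $m$-subset of $t$. By Lemma 2(a) and (1), the probability is at most $2\exp(-\rho m/2)\le2\lambda$.

### Step 3. Prune, and obtain a near-cocycle

Let $b=\Pr[\mathcal T_0]^2/(4\ell)$, so that $1/b\lesssim1$. Choose $\mathcal T\subseteq\mathcal T_0$ to maximize
$$\Pr_{s;\ T,T'\supset s}[T,T'\in\mathcal T,\ c_s(T)=c_s(T')]-2b\Pr[\mathcal T].$$
By Cauchy–Schwarz the value at $\mathcal T_0$ is at least $4b-2b$. Hence $\Pr[\mathcal T]\ge2b$. Define
$$p_s(a)=\Pr[T\in\mathcal T,\ c_s(T)=a\mid s],\qquad p_{s,s'}(a)=\Pr[T\in\mathcal T,\ c_s(T)=a\mid s,s'].$$
For $T\in\mathcal T$ let $M_s=p_s(c_s(T))$ and $M_{s,s'}=p_{s,s'}(c_s(T))$. For other $T$ let both be $0$.

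Deleting one face $T$ from $\mathcal T$ lowers the first term of the objective by at most $2\Pr[T]\,\mathbb E[M_s\mid T]$. So maximality gives
$$\mathbb E[M_s\mid T]\ge b\qquad\text{for every }T\in\mathcal T. \tag{5}$$

Call a label $a$ *large at $s$* if $p_s(a)\ge b/2$. Rename the labels so that the large ones form an initial segment of $[\ell]$. For each edge $(s,s')$ of $F_m(X)$ define a map $\psi_{s,s'}:[\ell]\to[\ell]$ as follows.

- If $a$ is large at $s$, then $\psi_{s,s'}(a)$ is a most likely value of $c_{s'}(T)$, given $s$, $s'$, $T\in\mathcal T$ and $c_s(T)=a$. It is arbitrary if this event is null.
- Otherwise $\psi_{s,s'}(a)=a$.

Call $(s,s',T)$ *bad* if $T\in\mathcal T$ and either $c_s(T)$ is not large at $s$, or $c_{s'}(T)\ne\psi_{s,s'}(c_s(T))$.

**Lemma 5.** $\Pr[(s,s',T)\text{ is bad}]\lesssim\lambda$.

*Proof.* Apply Lemma 3 to the indicator vector of $c_s(T)$, taken to be zero for $T\notin\mathcal T$. With (1), this gives $\mathbb E(M_s-M_{s,s'})^2=O(\lambda)$.

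Next, $|M_{s,s'}-M_{s',s}|$ is at most the probability, over $T'\supset s\cup s'$, that $T,T'\in\mathcal T$ and their labels agree at exactly one of $s,s'$. By (4), its second moment is $O(\lambda)$.

Thus $\mathbb E(M_s-M_{s'})^2=O(\lambda)$ for disjoint $s,s'\subset T$, and hence also for independent ones. By Jensen's inequality, $\mathbb E(M_s-\mathbb E[M_s\mid T])^2=O(\lambda)$. Now (5) and Chebyshev's inequality give
$$\Pr[T\in\mathcal T,\ \min(M_s,M_{s,s'})<b/2]=O(\lambda/b^2).$$

It remains to count the bad triples with $\min(M_s,M_{s,s'})\ge b/2$. Given $s$, $s'$, $T\in\mathcal T$ and $c_s(T)=a$, let $z_a$ be the probability that $c_{s'}(T)$ differs from its most likely value. Two independent samples of $c_{s'}(T)$ differ with probability at least $z_a$. So (4) gives $\mathbb E\sum_ap_{s,s'}(a)^2z_a=O(\lambda)$. The remaining bad triples therefore have probability at most
$$\mathbb E\sum_{a:\ p_{s,s'}(a)\ge b/2}p_{s,s'}(a)\,z_a=O(\lambda/b).\qquad∎$$

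**Lemma 6.** *Let $s_1,s_2,s_3$ be disjoint and random, and write $\psi_{ij}=\psi_{s_i,s_j}$. Except with probability $\lesssim\lambda$, all six maps are permutations, $\psi_{ji}=\psi_{ij}^{-1}$, and $\psi_{23}\psi_{12}=\psi_{13}$.*

*Proof.* Except with probability $\lesssim\lambda$, both of the following hold for a random $T\supset s_1\cup s_2\cup s_3$.

- For each $i$ and each $a$ large at $s_i$, the event "$T\in\mathcal T$ and $c_{s_i}(T)=a$" has probability at least $b/4$. This follows from Lemma 3 and Chebyshev's inequality.
- The probability that some $(s_i,s_j,T)$ is bad is less than $b/4$. This follows from Lemma 5 and Markov's inequality.

So each large label at each $s_i$ is attained by some $T\in\mathcal T$ with no bad triple. The three labels $a_1,a_2,a_3$ of this $T$ are all large, and $a_j=\psi_{ij}(a_i)$ for all $i\ne j$.

Hence, on large labels, the six maps are bijections and satisfy the stated identities. In particular the three initial segments of large labels coincide. Outside this segment all six maps are the identity. ∎

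Let $\psi(s,s')=\psi_{s,s'}$ if $\psi_{s,s'}$ and $\psi_{s',s}$ are mutually inverse permutations, and let $\psi(s,s')$ be the identity otherwise. This is a cochain. By Lemma 6, the fraction of edges altered and the fraction of triangles violated are both $\lesssim\lambda$.

### Step 4. Build the cover and lift the top faces

For each $S\in X[n]$, independently choose a uniform $m$-subset $S^\circ\subset S$, and write $c_S=c_{S^\circ}$. The objects below, including the conditional probabilities that define them, are constructed separately for each outcome of these choices. Unconditional probabilities also average over the choices.

If $S,S',S''$ are random disjoint subsets of $T$, then so are $S^\circ,S'^\circ,S''^\circ$. So the cochain $(S,S')\mapsto\psi(S^\circ,S'^\circ)$ on $F_n(X)$ violates a random triangle with probability $\lesssim\lambda$. By (X2), the nearest cocycle $\phi$ differs from it with probability $\lesssim\lambda/\beta=\delta^3$. With Lemma 5, this gives
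$$\Pr[T\in\mathcal T,\ c_{S'}(T)\ne\phi(S,S')\,c_S(T)]\lesssim\delta^3. \tag{6}$$

For each vertex $v$, the subcomplex $F_n(X_v)$ is simply connected. So there are $h_v(S)\in\mathrm{Sym}(\ell)$, for $S\in X_v[n]$, such that on each of its edges
$$h_v(S')\,\phi(S,S')=h_v(S). \tag{7}$$
For an edge $vw$ of $X$ and any $S\in X_{vw}[n]$, put
$$\sigma(v,w)=h_w(S)\,h_v(S)^{-1}.$$
By (7), this is unchanged when $S$ moves along an edge of $F_n(X_{vw})$. That complex is connected, so $\sigma(v,w)$ does not depend on $S$. For a triangle of $X$ we may use a single $S$ from its link on all three edges, so $\sigma$ is a cocycle. Let $\pi:Y\to X$ be the cover it defines.

For $S\subset T\in\mathcal T$, the definition of $\sigma$ shows that the points
$$\big(v,\ h_v(S)\,c_S(T)\big),\qquad v\in T\setminus S,$$
lie in a single lift of $T$. Call it $\Lambda(S,T)$.

Suppose $S,S'\subset T$ are disjoint and $c_{S'}(T)=\phi(S,S')c_S(T)$. Then (7), at any $v\in T\setminus(S\cup S')$, gives $\Lambda(S,T)=\Lambda(S',T)$. By (6), this equality fails with probability $\lesssim\delta^3$ for disjoint $S,S'$, and hence also for independent ones. Let $\tilde T$ be a most frequent value of $\Lambda(\cdot,T)$. Then
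$$\Pr[T\in\mathcal T,\ \Lambda(S,T)\ne\tilde T]\lesssim\delta^3. \tag{8}$$

### Step 5. Take a plurality vote

For $i\in[\ell]$ and $y\in\Sigma$, let
$$P_v(i,y)=\Pr[T\in\mathcal T,\ (v,i)\in\tilde T,\ g_T(v)=y\mid v].$$
Let $G(v,i)$ be a symbol $y$ that maximizes $P_v(i,y)$. For $T\in\mathcal T$, define $G_T:T\to\Sigma$ by $G_T(v)=G(v,i)$, where $(v,i)\in\tilde T$. We show that $G_T$ is usually close to $g_T$.

Draw $u\in X[n+1]$ and $T,T'\supset u$. Call $T'$ a *neighbour* of $(u,T)$ if $T,T'\in\mathcal T$ and $\tilde T,\tilde T'$ contain the same lift of $u$. A neighbour is *far* if $\Delta_u(g_T,g_{T'})>8\rho$, and *near* otherwise.

**Far neighbours are rare.** Write $u=S\cup\{v\}$ with $v$ uniform in $u$, and let $T'$ be a neighbour. By (8) and (3), outside an event of probability $\lesssim\delta^3$ we have $\Lambda(S,T)=\tilde T$ and $\Lambda(S,T')=\tilde T'$, and both $g_T$ and $g_{T'}$ are stable on $S^\circ$.

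Comparing the points above $v$ gives $c_S(T)=c_S(T')$, so $\Delta_{S^\circ}(g_T,g_{T'})\le4\rho$. Given only $u,T,T'$, the set $S^\circ$ is a uniform $m$-subset of $u$. By Lemma 2(a), the event $\Delta_{S^\circ}\le4\rho<\Delta_u/2$ has probability at most $2\lambda$. So $T'$ is a far neighbour with probability $\lesssim\delta^3$, which is at most $\delta^2$ for large $C$.

Given $(u,T)$, let $\nu$ be the probability that $T'$ is a neighbour. Call $(u,T)$ *good* if $T\in\mathcal T$, $\nu\ge6\delta$, and $T'$ is a far neighbour with probability at most $\delta$. Since $u$ has only $\ell$ lifts, the event "$T\in\mathcal T$ and $\nu<6\delta$" has probability at most $6\ell\delta$. Together with Markov's inequality, this gives
$$\Pr[T\in\mathcal T,\ (u,T)\text{ is not good}]\le(6\ell+1)\delta. \tag{9}$$

**Good pairs agree with the vote.** Define $P_{v,u}$ like $P_v$, but conditioning on $u$ as well. For uniform $v\in u$, Lemma 3 gives
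$$\mathbb E\|P_v-P_{v,u}\|^2\le3(n+1)/N\le6\delta^6/K .$$
Hence $\Pr[\|P_v-P_{v,u}\|>\delta]\le6\delta^4/K\le\rho$.

Fix a good pair $(u,T)$. Consider a vertex $v\in u$ with $\|P_v-P_{v,u}\|\le\delta$ and $g_T(v)\ne G_T(v)$, and let $(v,i)\in\tilde T$. Then $P_{v,u}(i,y)$ is the probability that $T'$ is a neighbour with $g_{T'}(v)=y$. Put
$$x=P_{v,u}(i,g_T(v)),\qquad x'=P_{v,u}(i,G_T(v)).$$
We have $x+x'\le\nu$, and the choice of $G$ gives $x\le x'+2\delta$. So $x\le\nu/2+\delta$, and
$$\Pr_{T'}[T'\text{ is a near neighbour},\ g_{T'}(v)\ne g_T(v)]\ \ge\ \nu-x-\delta\ \ge\ \nu/6 .$$
The left side has average at most $8\rho\nu$ over all $v\in u$. So such vertices make up at most a $48\rho$ fraction of $u$. Altogether,
$$\mathbb E\big[\mathbf 1_{\rm good}\,\Delta_u(g_T,G_T)\big]\le49\rho. \tag{10}$$

**Conclusion.** Let $r$ be a uniform $K$-subset of $u$. Then (10) also holds with $\Delta_r$ in place of $\Delta_u$, so
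$$\Pr[(u,T)\text{ is good},\ \Delta_r(g_T,G_T)>49\rho/\delta]\le\delta .$$
By (2) and $\Pr[\mathcal T]\ge2b$, we have $\Pr[T\in\mathcal T,\ \Delta_r(f_r,g_T)\le\eta]\ge b\tau$.

Combine these two bounds with (9). For large $C$, with probability at least $b\tau-(6\ell+2)\delta\ge b\tau/2$, we have $T\in\mathcal T$ and
$$\Delta_r(f_r,G_T)\le\eta+49\rho/\delta\le(\eta+1/K)/\alpha .$$
Fix choices $S\mapsto S^\circ$ for which this probability is at least $b\tau/2$. Then at least a $b\tau/2$ fraction of the faces $r$ have a lift on which $G$ is this close to $f_r\circ\pi$. A random face of $Y[K]$ is such a lift with probability at least $b\tau/(2\ell)\ge\alpha$. This proves Theorem 1. ∎

## 4. The Dikstein–Dinur theorem

**Corollary 7.** *Fix a test that is $(\eta,\varepsilon_1,e)$-sound on the complete complex with $d+1$ vertices, and let $2\varepsilon_1\le\varepsilon_0\le1$. Put*
$$\tau(\varepsilon)=\tfrac12(\varepsilon/2)^{e+1},\qquad\alpha_0=\tfrac12\,\tau(\varepsilon_0)^C .$$
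*Let $k\ge1/\alpha_0$, and let $X$ be $(d,k,\alpha_0)$-suitable. If an ensemble on $X$ is accepted with probability $\varepsilon\ge\varepsilon_0$, then the conclusion of Theorem 1 holds with $\tau=\tau(\varepsilon)$.*

*Proof.* Running the test on $X$ is the same as drawing $T$ and running it on the complete complex on $T$. For at least an $\varepsilon/2$ fraction of the $T$, it accepts inside $T$ with probability at least $\varepsilon/2\ge\varepsilon_1$. For these $T$ let $g_T$ be the function given by soundness, and choose the other $g_T$ arbitrarily. The first query is a uniform $K$-subset of $T$, so $\Pr[\Delta_r(f_r,g_T)\le\eta]\ge\tau(\varepsilon)$.

Take $n=d_1+1$ and $\beta=\exp(-\alpha_0d_1/k)$, and note that $\alpha=\tau(\varepsilon)^C\ge2\alpha_0$. Suitability gives (X1)–(X3). The numerical conditions hold because
$$K/\alpha\le k^2\le n,\qquad \alpha_0d_1/k\le\alpha n/K,\qquad n/(2N)\le d_1/d\le\beta,$$
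and, since $d_1^{1/3}\ge k\ge1/\alpha_0\ge8$,
$$N\ge d_1\exp(\alpha_0d_1/k)\ge d_1\exp(d_1^{1/3})\ge4d_1^2\ge n^2.\qquad∎$$

For $e=O(1)$ we get $\alpha_0=\mathrm{poly}(\varepsilon_0)$, a cover of degree $\mathrm{poly}(1/\varepsilon)$, and success probability $\mathrm{poly}(\varepsilon)$. As in the proof in [DD], poly allows constant factors. For $\eta\ge1/K$ the error is $\mathrm{poly}(1/\varepsilon)\,\eta$. This is the theorem of Section 1.2 with both exponentials replaced by polynomials.

For example, the V-test is sound on large complete complexes with $\eta,\varepsilon_1=k^{-\Omega(1)}$ and $e=O(1)$ [DG, IKW]. On suitable complexes, Corollary 7 therefore applies down to $\varepsilon=k^{-\Omega(1)}$. In [DD], $\varepsilon$ is at least inverse polylogarithmic in $k$, and improving this tradeoff is left open. If $X$ has no connected cover of degree between $2$ and $\ell$, then $Y$ consists of $\ell$ copies of $X$, and the best copy gives a function on $X$ itself.

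**Remark (the range $\eta<1/K$).** Distances on $K$-sets are multiples of $1/K$, so this range means exact agreement. Here Corollary 7 gives only error $\mathrm{poly}(1/\varepsilon)/K$. The proof in [DD] does not treat this range, since it takes $\exp(-\Omega(\eta^2k))$ to be negligible. That proof also uses soundness over arbitrarily large alphabets. In that sense, no test with a fixed number $q$ of queries is sound in this range once $k$ is large, as the following example shows.

Take a complete complex on $V$ vertices. Independently give each vertex each colour $j\in[q]$ with probability $1/K$, and otherwise leave it uncoloured. If $r$ contains two vertices of the same colour, let $f_r(v)$ be the set of vertices of $r$ that have the colour of $v$ (empty if $v$ is uncoloured). Otherwise let $f_r(v)=r$ for all $v\in r$.

In both cases some value $f_r(v)$ is a subset of $r$ of size at least $2$. So any global function equals $f_r$ on at most a $K^2/(V-1)$ fraction of the sets $r$, which tends to $0$ as $V\to\infty$.

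On the other hand, each query $r_j$ contains a cell of the Venn diagram of $r_1,\dots,r_q$ of size at least $K/2^q$. With probability $\Omega_q(1)$, for every $j$ exactly two queried vertices get colour $j$, and both lie in that cell. The test then accepts. So some colouring has acceptance probability $\Omega_q(1)$, which exceeds $k^{-\Omega(1)}$ for large $k$.
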